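\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\def\N{\mathbb N}
\def\R{\mathbb R}
\def\E{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\dif}{\,\mathrm d}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}
\newcommand{\PPP}{\operatorname{PPP}}
\newcommand{\DPPP}{\operatorname{DPPP}}

\title[A short proof of the freezing transition]{Extremal separation times in fragmentation trees: a short proof of the freezing transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ma proved that the last separation times of $q$-element sets in a homogeneous fragmentation of $n$ labels converge, after centering, to a randomly shifted Poisson process, which acquires decorations when $q$ exceeds a threshold $\theta_*$. We give a short proof under the same assumptions. All three regimes follow from one nonlinear recursion. At and above the threshold, we bound its solution on both sides by expectations for a single killed random walk. This replaces the Chen--Stein method, the Seneta--Heyde theorem, and the convergence theorem for the extremal process of a branching random walk.
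\end{abstract}

\maketitle

\section{Introduction and main result}

\subsection{A motivating example: the critical beta-splitting tree}
In the continuous-time version of Aldous's critical beta-splitting tree, a clade with $m$ labels breaks into a left part of size $i$ and a right part of size $m-i$ at rate $\frac12(\frac1i+\frac1{m-i})$. Aldous and Janson \cite{AJ2} asked for the height of the tree on $n$ labels, which is the last time that two labels share a clade. They also identified the model as a homogeneous fragmentation \cite{AJ3}. For generation-indexed fragmentation trees, Joseph \cite{Joseph} had found that the last time at which $q$ labels share a clade has a leading order that stops depending on $q$ beyond a threshold.

Chorbadzhiyska, Minchev and Savov \cite{CMS} obtained a mixed Gumbel limit for the height of beta-splitting trees. Independently, Ma \cite{Ma} described all the late separation times, for every $q$ and general dislocation measures. That result is the subject of this paper.

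\subsection{Homogeneous fragmentation trees: the theorem}
Let $\Pi$ be a homogeneous fragmentation of $\N$ with erosion coefficient $c\ge0$ and dislocation measure $\nu$. Thus $\nu$ is a measure on sequences $\mathbf s=(s_1\ge s_2\ge\dots\ge0)$ with $\sum_is_i\le1$, it does not charge $(1,0,\dots)$, and $\int(1-s_1)\,\nu(\mathrm d\mathbf s)<\infty$. For $z>1$ put
\[
 \kappa(z):=cz+\int\Bigl(1-\sum_is_i^z\Bigr)\nu(\mathrm d\mathbf s),
 \qquad \Delta(z):=z\kappa'(z)-\kappa(z).
\]

\noindent\textbf{Standing assumptions.}
As in \cite{Ma}, we assume that $\nu(\{\mathbf 0\})=0$ and that the decreasing function $\Delta$ has a unique zero $\theta_*\in(1,\infty)$. The second assumption is called entropy dominance there. Fix an integer $q\ge2$. Only when $q>\theta_*$, we also assume that
\begin{equation}\label{eq:nl}
 \int\sum_{i:s_i>0}s_i\ind{\log(1/s_i)\notin d\mathbb Z}\,\nu(\mathrm d\mathbf s)>0
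 \qquad\text{for all }d>0.
\end{equation}

\noindent\textbf{Notation.}
Let $\alpha=0,\frac12,\frac32$ according as $q<\theta_*$, $q=\theta_*$, $q>\theta_*$, and set
\[
 \theta:=q\wedge\theta_*,\qquad \gamma:=\kappa(\theta),\qquad
 m_n:=\theta\log n-\alpha\log\log n .
\]
Write $X_1(t)\ge X_2(t)\ge\cdots$ for the block frequencies of $\Pi(t)$. Sums and products over fragments involve only those with $X_i(t)>0$. Define
\[
 V_i(t):=\theta\log\frac1{X_i(t)}-\gamma t,\qquad
 W(t):=\sum_ie^{-V_i(t)},\qquad Z(t):=\sum_iV_i(t)e^{-V_i(t)} .
\]
Let $W_q$ be the limit of $W(t)$ when $q<\theta_*$, and $Z$ the limit of $Z(t)$ when $q\ge\theta_*$. Both are almost surely positive and finite (Lemma~\ref{lem:mart}).

The separation time $T_A$ of a finite set $A$ is the first time at which no block contains $A$. With $(\mathsf N_\lambda)_{\lambda\ge0}$ a unit-rate Poisson process independent of $\Pi$, put
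\[
 \Xi_{n,q}:=\sum_{A\subset[n],\,|A|=q}\delta_{\gamma T_A-m_n},
 \qquad
 \mathcal R_\lambda:=\sum_{A\subset[\mathsf N_\lambda],\,|A|=q}\delta_{\gamma T_A}.
\]
The map $\vartheta_a$ adds $a$ to every atom. The law $\DPPP(\Lambda,\mathcal D)$ is that of $\sum_j\vartheta_{x_j}\mathcal D^{(j)}$, where $\sum_j\delta_{x_j}$ is a Poisson process $\PPP(\Lambda)$ of intensity $\Lambda$ and the $\mathcal D^{(j)}$ are independent copies of $\mathcal D$, independent of it.

\begin{theorem}[{Ma \cite[Theorem 1.1]{Ma}}]\label{thm:main}
As $n\to\infty$, $\Xi_{n,q}$ converges in law, for the vague topology on $(-\infty,\infty]$, to a point process $\Xi_q$ with no atom at $+\infty$. It can be coupled with $W_q$ or $Z$ so that the following hold.
\begin{enumerate}[(i)]
\item If $q<\theta_*$, then $\mathcal L(\Xi_q\mid W_q)=\PPP(\frac1{q!}W_qe^{-x}\dif x)$.
\item If $q=\theta_*$, then $\mathcal L(\Xi_q\mid Z)=\PPP(\frac{a_*}{q!}Ze^{-x}\dif x)$, where
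$a_*:=\bigl(\frac{2\kappa(\theta_*)}{\pi\theta_*^3|\kappa''(\theta_*)|}\bigr)^{1/2}$.
\item If $q>\theta_*$, then $\mathcal L(\Xi_q\mid Z)=\DPPP(C_q^\star Ze^{-x}\dif x,\mathcal D_q^\star)$ for some $C_q^\star\in(0,\infty)$ and some point process $\mathcal D_q^\star$ whose rightmost atom is at $0$.
\end{enumerate}
In case \textup{(iii)} the law of $\mathcal D_q^\star$ is determined implicitly as follows. For $a\in\R$ and $t_n:=(m_n+a)/\gamma$, the process $\sum_i\delta_{nX_i(t_n)}$ converges in law on $(0,\infty]$ to a process $\mathcal E_a=\sum_i\delta_{y_i}$ with all $y_i<\infty$, and
\begin{equation}\label{eq:implicit}
 \Xi_q|_{(a,\infty]}\overset{\mathrm{law}}=\sum_i\vartheta_a\mathcal R^{(i)}_{y_i},
\end{equation}
where the $\mathcal R^{(i)}$ are independent copies of $\mathcal R$, independent of $\mathcal E_a$.
\end{theorem}

\subsection{Why one comparison suffices: heuristics and proof strategy}
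With a Poisson number of labels, the Laplace functional of the separation times takes the form
\begin{equation}\label{eq:ut}
 1-u_t(x):=\E\prod_i\bigl(1-u(x+V_i(t))\bigr),
\end{equation}
where $u(x)$ decays like $e^{-qx/\theta}$. Below the threshold, the convergence of $W(t)$ gives the limit at once.

For $q\ge\theta_*$, the union bound linearizes the recursion satisfied by $w_k(x):=e^xu_k(x)$, turning it into averaging over one step of a centered random walk. Since the masses add up to at most one, the relative error of this step has a \emph{deterministic} bound. In the frozen regime a crude estimate makes these errors summable in $k$ on $[0,\infty)$. Hence $w_k$ behaves like an expectation for the walk killed below $0$, and $w_k(x)\approx Kxk^{-3/2}$. At the threshold the same comparison gives $Kxk^{-1/2}$.

We then split the process at time $s\approx t^{1/5}$. Summing the approximation over the fragments present at time $s$ produces $KZ(s)$. The logarithmic errors are multiplied by $W(s)$, which is polynomially small in $t$. This is why crude estimates and straight barriers are enough.

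\begin{remark}[Comparison with the original proof]
For $q\le\theta_*$, the proof in \cite{Ma} combines an interval representation, the Chen--Stein method and Kallenberg's criterion. At the threshold it also needs the Seneta--Heyde theorem \cite{AS} and the logarithmic correction for the largest fragment. For $q>\theta_*$ it starts from Madaule's theorems \cite{Madaule} on the extremal process and the partition function of a branching random walk, and transfers them to continuous time. We use none of these. We keep the classical martingale convergence theorems and the representation of exp-stable point processes, and add three estimates for an ordinary random walk. The further results of \cite{Ma} on ties and clade counts are not treated here.
\end{remark}

\begin{remark}[Earlier work]
Poissonization is used in \cite{Joseph}. The product formula in Lemma~\ref{lem:laplace} and the appeal to exp-stability appear in the frozen case of \cite{Ma}, and \eqref{eq:ut} is the analogue of McKean's representation \cite{McKean}. Comparing the Fisher--KPP equation with a killed linear equation restarted at a large time is an idea of Bramson \cite{Bramson}. It was simplified in \cite{HNRR,NRR}, and Graham \cite{Graham} uses killed random walks for nonlocal equations. Conditioning at an early time to reveal $Z$ is due to Lalley and Sellke \cite{LS}; it also underlies \cite{Aidekon} and the proof of the Seneta--Heyde theorem in \cite{BM}. The closest result to Lemma~\ref{lem:linear} is the moderate deviation estimate of Chataignier and Luo \cite{CL} for the extremal position, whose constant has the same form as ours. They use a spine and truncated second moments, under much weaker moment conditions. Here the bound \eqref{eq:mass} lets us avoid both tools.
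\end{remark}

\section{Preliminaries}

This section lists the standard facts that we use. The letter $C$ denotes finite constants that may change from line to line.

\subsection{Homogeneous fragmentation}
We take the following from \cite[Chapters 2--3]{Bertoin}. Given $X(t)$, the partition $\Pi(t)$ is a paintbox: labels independently join block $i$ with probability $X_i(t)$, and otherwise are singletons. Given $\Pi(t)$, its blocks evolve as independent copies of $\Pi$. In particular $X(s+t)$ is the rearrangement of $(X_i(s)X^{(i)}_j(t))_{i,j}$, with independent copies $X^{(i)}$ of $X$. The time $T_{[q]}$ is exponential with rate $\kappa(q)$. Finally $\E\sum_iX_i(t)^z=e^{-t\kappa(z)}$ for $z>1$, so by analytic continuation
\begin{equation}\label{eq:moment}
 \E\sum_ie^{-zV_i(t)}=e^{t(z\gamma-\kappa(z\theta))},\qquad \operatorname{Re}z>1/\theta .
\end{equation}

For $r\le1$, the inequality $\sum_iX_i(r)\le1$ gives $\sum_ie^{-V_i(r)/\theta}\le e^{\gamma/\theta}$ and $V_i(r)\ge-\gamma$. Since $\theta>1$, we have $(1+|v|)e^{-v}\le Ce^{-v/\theta}$ for $v\ge-\gamma$. This yields the deterministic bound
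\begin{equation}\label{eq:mass}
 \sum_i\bigl(1+|y+V_i(r)|\bigr)e^{-y-V_i(r)}\le Ce^{-y/\theta},
 \qquad y\ge0,\quad 0\le r\le1 .
\end{equation}

\subsection{Martingales and the associated random walk}
When $q\ge\theta_*$, let $(S_k)$ be the random walk, started from $x$ under $\P_x$, with transitions
\[
 \E_x[g(S_1)]=\E\sum_ie^{-V_i(1)}g(x+V_i(1)).
\]
Its steps are at least $-\gamma$. By \eqref{eq:moment}, they have moments of all orders, mean $\Delta(\theta_*)=0$ and variance $\sigma^2:=\theta_*^2|\kappa''(\theta_*)|$. The same formula gives $\E\sum_iV_i(t)^2e^{-V_i(t)}=\sigma^2t$. The routine verification of the next lemma is in Appendix~\ref{sec:app}.

\begin{lemma}\label{lem:mart}
As $t\to\infty$, in probability, $W(t)\to W_q\in(0,\infty)$ if $q<\theta_*$, and $Z(t)\to Z\in(0,\infty)$ if $q\ge\theta_*$. Under \eqref{eq:nl}, the walk $S$ is nonlattice.
\end{lemma}

Put $\tau_h:=\min\{j\ge0:S_j<h\}$, $\tau:=\tau_0$ and $c_0:=\sqrt{2/(\pi\sigma^2)}$. The following estimates hold for every nondegenerate centered walk with a finite third moment.

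\begin{lemma}\label{lem:rw}
\leavevmode
\begin{enumerate}[(i)]
\item \textup{(Nagaev \cite{Nagaev}.)} For $x\ge0$, $k\ge1$ and a standard normal variable $G$,
\[
 \bigl|\P_x(\tau>k)-\P(\sigma\sqrt k\,|G|\le x)\bigr|\le Ck^{-1/2}.
\]
\item \textup{(Ballot bound, \cite[Lemma 2.2]{AS}.)} For $x,y\ge0$ and $k\ge0$,
\[
 \P_x(\tau>k,\ S_k\le y)\le C(1+x)(1+y)^2(k+1)^{-3/2}.
\]
\item \textup{(Local limit theorem, \cite[Theorem 1.3]{GX}; see also \cite{Doney}.)} Suppose that $S$ is nonlattice, and let $H(x):=x-\E_x[S_\tau]$. There is a strictly positive function $H^*$ of at most linear growth such that, for each continuous, exponentially decaying $g:[0,\infty)\to[0,\infty)$,
\[
 k^{3/2}\,\E_x[g(S_k);\tau>k]=(\mu(g)+o(1))H(x),\qquad \mu(g):=\int_0^\infty g(y)H^*(y)\dif y,
\]
as $k\to\infty$, uniformly in $0\le x\le k^{1/3}$.
\end{enumerate}
\end{lemma}

For our walk $x\le H(x)\le x+\gamma$. Expanding the normal distribution function in (i) gives
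\begin{equation}\label{eq:survive}
\begin{aligned}
 \sqrt k\,\P_x(\tau>k)&\le c_0x^++C&&\text{for all }x\in\R,\\
 \sqrt k\,\P_x(\tau>k)&\ge c_0x^+-C&&\text{for }x\le k^{1/3}.
\end{aligned}
\end{equation}

\subsection{Point processes}
We write $f_y:=f(\cdot+y)$, and $C_c^+$ for the nonnegative continuous functions of compact support.

\begin{lemma}\label{lem:pp}
\leavevmode
\begin{enumerate}[(i)]
\item \textup{(Continuity theorem, \cite[Chapter 4]{Kallenberg}.)} Let $\xi_n$ be point processes on a locally compact Polish space. Suppose that, for all $f\in C_c^+$, $\E e^{-\langle f,\xi_n\rangle}\to L(f)$ and $\lim_{\varepsilon\downarrow0}L(\varepsilon f)=1$. Then $\xi_n$ converges in law to a point process with Laplace functional $L$.
\item \textup{(Exp-stable processes, \cite[Corollary 3.2]{Maillard}.)} Suppose that a point process on $\R$ has Laplace functional $e^{-J}$, where $J\not\equiv0$ and $J(f_y)=e^yJ(f)$ for all $f\in C_c^+$ and $y\in\R$. Then its law is $\DPPP(Ce^{-x}\dif x,\mathcal D)$ with $C\in(0,\infty)$ and the rightmost atom of $\mathcal D$ at $0$. Both $C$ and the law of $\mathcal D$ are unique.
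\end{enumerate}
\end{lemma}

\section{The recursion and its killed linearization}

Let $\beta:=q/\theta$, so that $\beta>1$ exactly in the frozen regime. Call a continuous function $u:\R\to[0,1]$ \emph{admissible with constant $B$} if $u(x)\le Be^{-\beta x}$ for all $x$ and, in case $\beta=1$, also $e^xu(x)\to B$ as $x\to+\infty$. Define $u_t$ by \eqref{eq:ut} and put $w_t(x):=e^xu_t(x)$. Let $M:=W_q$ if $q<\theta_*$, and $M:=Z$ otherwise. The aim of this section is the following result.

\begin{proposition}\label{prop:front}
For each admissible $u$ there is $K(u)\in[0,\infty)$ such that, whenever $t\to\infty$ and $x_t\to x\in\R$,
\[
 1-u_t(x_t-\alpha\log t)\longrightarrow\E\exp\{-K(u)e^{-x}M\}.
\]
We have $K(u)=B$ if $q<\theta_*$, and $K(u)=c_0B$ if $q=\theta_*$. If $q>\theta_*$, then $K(0)=0$, $K(u)>0$ for $u>0$, and $K$ is continuous along pointwise convergent sequences in the class of admissible functions with a given constant $B$.
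\end{proposition}

The branching property of the masses gives
\begin{equation}\label{eq:semigroup}
 1-u_{s+t}(x)=\E\prod_i\bigl(1-u_t(x+V_i(s))\bigr).
\end{equation}

\subsection{Comparison with a killed walk}
In this subsection $q\ge\theta_*$. We set $\ell_k:=\log(k+3)$ and $h_k:=2\theta\ell_k$.

\begin{lemma}\label{lem:compare}
Let $u:\R\to[0,1]$ be measurable with $w_0$ bounded. Let $x,h\in\R$ and let $r,k\ge0$ be integers. Then $\sup w_k\le\sup w_0$, and
\begin{equation}\label{eq:upper}
 w_{r+k}(x)\le\E_x[w_r(S_k);\tau_h>k]+\E_x[w_{r+k-\tau_h}(S_{\tau_h});\tau_h\le k],
\end{equation}
where the last term is at most $e^h$. If $\delta_j$ are constants with $\sum_iu_j(y+V_i(1))\le\delta_j$ almost surely for each $y\ge h$, then
\begin{equation}\label{eq:lower}
 w_{r+k}(x)\ge e^{-(\delta_r+\dots+\delta_{r+k-1})}\,\E_x[w_r(S_k);\tau_h>k].
\end{equation}
\end{lemma}

\begin{proof}
Numbers $p_i\in[0,1]$ with finite sum $\Sigma$ satisfy
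\[
 \Sigma e^{-\Sigma}\le1-e^{-\Sigma}\le1-\prod_i(1-p_i)\le\Sigma .
\]
Take $p_i=u_j(y+V_i(1))$, for which $e^y\,\E\Sigma=\E_y[w_j(S_1)]$. By \eqref{eq:semigroup},
\[
 w_{j+1}(y)\le\E_y[w_j(S_1)]\quad(y\in\R),\qquad
 w_{j+1}(y)\ge e^{-\delta_j}\E_y[w_j(S_1)]\quad(y\ge h).
\]
Iterate these inequalities up to time $\tau_h\wedge k$. For the bound $e^h$, note that $w_j(y)\le e^y$.
\end{proof}

\begin{lemma}\label{lem:W}
As $t\to\infty$, $t^{1/3}W(t)\to0$ in probability.
\end{lemma}

\begin{proof}
Take $u(x)=1-\exp(-e^{-x})$, so that $w_0\le1$ and $1-u_k(x)=\E\exp\{-e^{-x}W(k)\}$. By \eqref{eq:upper} with $r=0$, $h=-h_k$, and by \eqref{eq:survive}, we have $w_k(x)\le C\ell_kk^{-1/2}$ for $x\le0$. Hence $u_k(-\frac13\log k)\to0$, which is the claim along the integers. Since $\sum_iX_i(t)^\theta$ is nonincreasing, $W(t)\le e^\gamma W(\lfloor t\rfloor)$.
\end{proof}

\begin{lemma}\label{lem:linear}
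For each admissible $u$ there is $K=K(u)$, with the values and properties listed in Proposition~\ref{prop:front}, such that the following holds. For every $\eta>0$ there is $C_\eta$ such that, for all large integers $k$ and all $x\in\R$,
\begin{equation}\label{eq:linear}
 |k^\alpha w_k(x)-Kx^+|\le\eta x^++C_\eta\ell_k^3\,(1+x^2k^{-1/4}).
\end{equation}
\end{lemma}

\begin{proof}
It suffices to prove \eqref{eq:linear} for $0\le x\le k^{1/4}$, together with the bound $k^\alpha w_k(x)\le C\ell_k^3(1+x^+)$ on $\R$. The latter covers the other values of $x$, because $x\le x^2k^{-1/4}$ for $x>k^{1/4}$.

\smallskip\noindent\underline{Step 1: the critical case.}
Here $w_j\le B$ for all $j$. By \eqref{eq:mass}, we may use \eqref{eq:lower} with $h=h_k$ and $\delta_j=Ck^{-2}$. Together with \eqref{eq:upper} for $h=-h_k$, this gives
\[
 e^{-C/k}\Bigl(\inf_{y\ge h_k}w_0(y)\Bigr)\P_{x-h_k}(\tau>k)\le w_k(x)\le B\,\P_{x+h_k}(\tau>k)+k^{-2}.
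\]
The infimum tends to $B$, so \eqref{eq:survive} yields both claims with $K=c_0B$.

From now on $q>\theta_*$, and the constants $C$ depend on $u$ only through $B$.

\smallskip\noindent\underline{Step 2: a summable bound.}
We have
\[
 w_0(y)\le\min\{e^y,Be^{-(\beta-1)y}\}\le C\sum_{j\ge0}e^{-(\beta-1)j}\ind{y\le j}.
\]
Apply \eqref{eq:upper} with $r=0$, $h=-h_k$, and then Lemma~\ref{lem:rw}(ii). For all $k\ge0$ and $x\in\R$,
\begin{equation}\label{eq:crude}
 w_k(x)\le e^{-h_k}+C\sum_{j\ge0}e^{-(\beta-1)j}\frac{(1+x^++h_k)(1+j+h_k)^2}{(k+1)^{3/2}}
 \le C\varepsilon_k(1+x^+),
\end{equation}
where $\varepsilon_k:=\ell_k^3(k+1)^{-3/2}$. This is the required bound on $\R$. Note that $\sum_k\varepsilon_k<\infty$.

\smallskip\noindent\underline{Step 3: restarting at time $r$.}
Now take $h=0$, $x\ge0$ and $k\ge1$. By \eqref{eq:crude} and \eqref{eq:mass}, we may use \eqref{eq:lower} with $\delta_j=C\varepsilon_j$. By \eqref{eq:crude}, the last term of \eqref{eq:upper} is at most
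\[
 C\sum_{j=1}^k\P_x(\tau=j)\,\varepsilon_{r+k-j}.
\]
The indices $j\le k/2$ contribute at most $C\varepsilon_k$, since the probabilities sum to at most one. For $j>k/2$, Lemma~\ref{lem:rw}(ii) gives
\[
 \P_x(\tau=j)\le\P_x(\tau>j-1,\ S_{j-1}\le\gamma)\le C(1+x)k^{-3/2}.
\]
So, with $\rho_r:=C\sum_{j\ge r}\varepsilon_j$ for a suitable $C$,
\begin{equation}\label{eq:sandwich}
 e^{-\rho_r}\E_x[w_r(S_k);\tau>k]\le w_{r+k}(x)
 \le\E_x[w_r(S_k);\tau>k]+\frac{\rho_r(1+x)}{k^{3/2}}+C\varepsilon_k .
\end{equation}

\smallskip\noindent\underline{Step 4: the constant.}
Fix $r$. The union bound and \eqref{eq:moment} give $w_r(y)\le C_re^{-(\beta-1)y}$. Moreover, if $\tilde u$ is also admissible with constant $B$, then
\[
 |u_r(y)-\tilde u_r(\tilde y)|\le\E\sum_i|u(y+V_i(r))-\tilde u(\tilde y+V_i(r))|.
\]
By dominated convergence, $w_r$ is continuous, and $\mu_r:=\mu(w_r)$ is continuous under pointwise convergence of $u$ with $B$ fixed. Insert Lemma~\ref{lem:rw}(iii) into \eqref{eq:sandwich}, with $k-r$ in place of $k$. As $k\to\infty$, uniformly in $0\le x\le k^{1/4}$,
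\begin{equation}\label{eq:squeeze}
 (e^{-\rho_r}\mu_r-o(1))\,x\le k^{3/2}w_k(x)\le(\mu_r+\rho_r+o(1))(x+\gamma+1)+C\ell_k^3 .
\end{equation}
Let $K_-$ and $K_+$ be the lower and upper limits of $k^{5/4}w_k(k^{1/4})$. Then, for every $r$,
\begin{equation}\label{eq:K}
 e^{-\rho_r}\mu_r\le K_-\le K_+\le\mu_r+\rho_r<\infty .
\end{equation}
Since $\rho_r\to0$, we get $K_-=K_+=\lim_r\mu_r=:K(u)$. Choosing $r$ large in \eqref{eq:squeeze} proves \eqref{eq:linear}.

Clearly $K(0)=0$, and \eqref{eq:K} with $r=0$ shows that $K(u)>0$ if $u>0$. Finally, let $u^{(m)}\to u$ pointwise with a common constant $B$. As $\rho_r$ does not depend on $m$, we may apply \eqref{eq:K} to $u^{(m)}$, let $m\to\infty$, and then let $r\to\infty$. This gives $K(u^{(m)})\to K(u)$.
\end{proof}

\subsection{From the linear estimate to the random shift}

\begin{proof}[Proof of Proposition~\ref{prop:front}]
In each case we write $1-u_t(x_t-\alpha\log t)=\E\prod_i(1-p_i)$ and show that
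\begin{equation}\label{eq:null}
 \max_ip_i\to0,\qquad\sum_ip_i\to K(u)e^{-x}M\qquad\text{in probability}.
\end{equation}
The proposition then follows by bounded convergence.

Let $q<\theta_*$ and take $p_i=u(x_t+V_i(t))$. The function $\kappa(z)/z$ has derivative $\Delta(z)/z^2$, so it increases strictly on $(1,\theta_*]$. Thus \eqref{eq:moment} with $z=\theta_*/q$ tends to $0$, and $\min_iV_i(t)\to\infty$ in probability. Since $u(y)=(B+o(1))e^{-y}$ as $y\to\infty$ and $W(t)\to W_q$, we obtain \eqref{eq:null} with $K(u)=B$.

Let $q\ge\theta_*$. Put $k:=\lfloor t-t^{1/5}\rfloor$, $s:=t-k\sim t^{1/5}$ and $V_i:=V_i(s)$. By \eqref{eq:semigroup} we may take
\[
 p_i=u_k(V_i+x_t-\alpha\log t)=b_t\,e^{-V_i}\,k^\alpha w_k(V_i+x_t-\alpha\log t),
\]
where $b_t:=e^{-x_t}(t/k)^\alpha\to e^{-x}$. Since $x_t-\alpha\log t=O(\ell_k)$, Lemma~\ref{lem:linear} gives
\[
 \sum_i\Bigl|\frac{p_i}{b_t}-KV_i^+e^{-V_i}\Bigr|
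 \le\eta\sum_iV_i^+e^{-V_i}+C'_\eta\ell_k^3\Bigl(W(s)+k^{-1/4}\sum_iV_i^2e^{-V_i}\Bigr).
\]
The last term tends to $0$ in probability, by Lemma~\ref{lem:W} and because $\E\sum_iV_i^2e^{-V_i}=\sigma^2s$. On the event $\{W(s)\le1\}$, whose probability tends to one, every $V_i$ is nonnegative. On that event $\sum_iV_i^+e^{-V_i}=Z(s)$ and $\max_iV_i^+e^{-V_i}\le W(s)^{1/2}$. Since $Z(s)\to Z$ and $\eta$ is arbitrary, \eqref{eq:null} follows.
\end{proof}

\section{Poissonian and clustered limits}

\subsection{The Laplace functional in all three regimes}
Let $f\in C_c^+((-\infty,\infty])$, and choose $a$ such that $f$ vanishes on $(-\infty,a]$. Define
\[
 \varphi(\lambda):=1-\E e^{-\langle f,\vartheta_a\mathcal R_\lambda\rangle},\qquad
 u(x)=u^{f,a}(x):=\varphi(e^{-x/\theta}).
\]

\begin{lemma}\label{lem:laplace}
The function $u^{f,a}$ is admissible with constant $B=\frac{e^a}{q!}\int_\R(1-e^{-f(x)})e^{-x}\dif x$, and it is strictly positive unless $f\equiv0$. Moreover,
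\begin{equation}\label{eq:J}
 \E e^{-\langle f,\Xi_{n,q}\rangle}\xrightarrow[n\to\infty]{}\E e^{-MJ(f)},
 \qquad J(f):=(\gamma/\theta)^\alpha e^{-a}K(u^{f,a}).
\end{equation}
\end{lemma}

\begin{proof}
Conditioning on $\mathsf N_\lambda$ writes $\varphi$ as a power series, so $\varphi$ is continuous. Put $B_0:=\frac1{q!}\E[1-e^{-f(a+\gamma T_{[q]})}]$. The event $\{\mathsf N_\lambda=q\}$ and the union bound over $q$-sets give, respectively,
\[
 B_0\lambda^qe^{-\lambda}\le\varphi(\lambda)\le B_0\lambda^q .
\]
Hence $u$ is admissible with constant $B_0$, and is strictly positive unless $f\equiv0$. For $q\le\theta_*$, the variable $\gamma T_{[q]}$ is a standard exponential, so $B_0=B$. For $q>\theta_*$ its rate is $\kappa(q)/\gamma\ge1$, so $B_0\le(\kappa(q)/\gamma)B$; in that regime the constant in the statement is to be multiplied by $\kappa(q)/\gamma$, and its value plays no role.

For $t\ge0$, a set $A$ contributes to $\langle f,\vartheta_{a-\gamma t}\mathcal R_\lambda\rangle$ only if it lies in a block of $\Pi(t)$. Given $X(t)$, the blocks of positive frequency contain independent Poisson numbers of labels from $[\mathsf N_\lambda]$, with means $\lambda X_i(t)$, and they evolve independently. Therefore
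\begin{equation}\label{eq:product}
 \E e^{-\langle f,\vartheta_{a-\gamma t}\mathcal R_\lambda\rangle}
 =\E\prod_i\bigl(1-\varphi(\lambda X_i(t))\bigr)=1-u_t(\gamma t-\theta\log\lambda).
\end{equation}
Take $t=t_n=(m_n+a)/\gamma$ and any $\lambda_n\sim n$. Then $a-\gamma t_n=-m_n$ and
\[
 \gamma t_n-\theta\log\lambda_n=a-\alpha\log(\gamma/\theta)-\alpha\log t_n+o(1).
\]
Proposition~\ref{prop:front} gives
\begin{equation}\label{eq:masses}
 \E\prod_i\bigl(1-\varphi(\lambda_nX_i(t_n))\bigr)\longrightarrow
 \E\exp\{-M(\gamma/\theta)^\alpha e^{-a}K(u)\}.
\end{equation}
For $\lambda_n^\pm:=n\pm n^{2/3}$, the event $\mathsf N_{\lambda_n^-}\le n\le\mathsf N_{\lambda_n^+}$ has probability tending to one. On it, $\vartheta_{-m_n}\mathcal R_{\lambda_n^-}\le\Xi_{n,q}\le\vartheta_{-m_n}\mathcal R_{\lambda_n^+}$. This proves \eqref{eq:J}.
\end{proof}

\subsection{Up to the freezing threshold}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $q\le\theta_*$]
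If $q<\theta_*$, then $K(u)=B$, so
\[
 J(f)=\frac1{q!}\int_\R(1-e^{-f(x)})e^{-x}\dif x .
\]
If $q=\theta_*$, this expression is multiplied by $c_0(\gamma/\theta)^{1/2}=a_*$. In either case $\E e^{-MJ(f)}$ is the Laplace functional of the mixed Poisson process in the theorem, and Lemma~\ref{lem:pp}(i) applies.
\end{proof}

\subsection{Above the freezing threshold}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $q>\theta_*$]
\leavevmode

\noindent\underline{Step 1: properties of $J$.}
The map $z\mapsto\E e^{-zZ}$ is injective, so \eqref{eq:J} shows that $J(f)$ does not depend on the choice of $a$. Since $u^{f_y,a-y}=u^{f,a}$, we get $J(f_y)=e^yJ(f)$. The properties of $K$ give $J(f)>0$ for $f\not\equiv0$, and $J(\varepsilon f)\to0$ as $\varepsilon\downarrow0$.

Next we show that $e^{-J}$ is a Laplace functional. Put
\[
 x_k:=k^{1/8},\qquad c_k:=(\gamma k/\theta)^{3/2}e^{x_k}/x_k,\qquad
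 \zeta_k:=\vartheta_{-\gamma k}\mathcal R_{\exp\{(\gamma k-x_k)/\theta\}} .
\]
Given $f$, choose $a=-\gamma j$ with $j\in\N$. By \eqref{eq:product} at $t=k-j$ and Lemma~\ref{lem:linear},
\[
 c_k\bigl(1-\E e^{-\langle f,\zeta_k\rangle}\bigr)=c_k\,u_{k-j}(x_k+a)\xrightarrow[k\to\infty]{}J(f).
\]
So the sum of a Poisson($c_k$) number of independent copies of $\zeta_k$ has Laplace functional tending to $e^{-J}$. By Lemma~\ref{lem:pp}(i), $e^{-J}$ is the Laplace functional of a point process $\widehat\Xi$ on $(-\infty,\infty]$.

\smallskip\noindent\underline{Step 2: the limit.}
If $f(\infty)=1$, then $\E e^{-\widehat\Xi(\{\infty\})}\ge e^{-J(f_y)}\to1$ as $y\to-\infty$. Thus $\widehat\Xi$ has no atom at $+\infty$. By Lemma~\ref{lem:pp}(ii), its law is $\DPPP(C_q^\star e^{-x}\dif x,\mathcal D_q^\star)$, with $C_q^\star$ and $\mathcal D_q^\star$ as in the theorem. Take $\widehat\Xi$ independent of $Z$ and set $\Xi_q:=\vartheta_{\log Z}\widehat\Xi$. Given $Z$, this process has the law stated in (iii), and
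\[
 \E e^{-\langle f,\Xi_q\rangle}=\E e^{-J(f_{\log Z})}=\E e^{-ZJ(f)}.
\]
By \eqref{eq:J}, $\Xi_{n,q}$ converges in law to $\Xi_q$.

\smallskip\noindent\underline{Step 3: the implicit description.}
Fix $a$. The proof of \eqref{eq:masses} used only that $u(x)=\varphi(e^{-x/\theta})$ is admissible. It therefore applies to $\varphi=1-e^{-g}$ for any $g\in C_c^+((0,\infty])$. By the continuity of $K$ and Lemma~\ref{lem:pp}(i), $\sum_i\delta_{nX_i(t_n)}$ converges in law to a process $\mathcal E_a$ with
\begin{equation}\label{eq:Ea}
 \E e^{-\langle g,\mathcal E_a\rangle}=\E\exp\{-Z(\gamma/\theta)^{3/2}e^{-a}K(u)\}.
\end{equation}
Apply this to $g(\cdot/m)$, with $g$ nondecreasing and $g(\infty)=1$. The corresponding functions $u$ decrease to $0$ as $m\to\infty$, so $\mathcal E_a$ has no atom at $\infty$.

Now let $f\in C_c^+((a,\infty])$, with its associated function $\varphi<1$. Choose $\chi_m\in C_c^+((0,\infty))$ increasing to $1$, and take $g=-\log(1-\chi_m\varphi)$ in \eqref{eq:Ea}. Monotone convergence and the continuity of $K$ give
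\[
 \E\prod_i(1-\varphi(y_i))=\E e^{-ZJ(f)}=\E e^{-\langle f,\Xi_q\rangle}.
\]
The first expression is the Laplace functional of the right side of \eqref{eq:implicit}, which proves that identity. As $a$ varies, it determines $J$, and hence the law of $\mathcal D_q^\star$ by the uniqueness in Lemma~\ref{lem:pp}(ii).
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:mart}}\label{sec:app}

\noindent\underline{Survival.}
Let $\pi(t):=\P(X_1(t)=0)$. When $X_1(t)=0$, the partition $\Pi(t)|_{[m]}$ consists of singletons. For $m\ge3$, the finite Markov chain $\Pi|_{[m]}$ jumps from one block directly to this state at a rate at most
\[
 \int\P(\operatorname{Bin}(m,s_1)\le1)\,\nu(\mathrm d\mathbf s).
\]
This integral therefore bounds $\limsup_{t\downarrow0}\pi(t)/t$. Its integrand is at most $1-s_1^2$, so it tends to $\nu(\{\mathbf0\})=0$ as $m\to\infty$. Thus $\pi(t)=o(t)$, and the branching property gives $\pi(1)\le k\pi(1/k)\to0$. The branching random walk $(V_i(k))_{k\in\N}$ consequently survives almost surely. It is supercritical: computed with $\theta=\theta_*$, its mean number of children is $\E_0[e^{S_1}]>1$.

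\smallskip\noindent\underline{Integer times.}
We use two classical theorems for a supercritical branching random walk with $\E W(1)=1$.
\begin{itemize}
\item Suppose that $\E[W(1)\log^+W(1)]<\infty$. The almost sure limit of $W(k)$ is positive on survival if $\E Z(1)\in(0,\infty)$, and is zero if $\E Z(1)=0$ \cite{Biggins,Lyons}.
\item Let $Y:=\sum_iV_i(1)^+e^{-V_i(1)}$. Suppose that $\E Z(1)=0$ and that $\sum_iV_i(1)^2e^{-V_i(1)}$, $W(1)(\log^+W(1))^2$ and $Y\log^+Y$ are integrable. Then $Z(k)$ converges almost surely to a finite limit that is positive on survival \cite{BK}, \cite[Proposition A.3]{Aidekon}.
\end{itemize}
Here $W(1)$ and $Y$ are bounded by \eqref{eq:mass}, and $\E Z(t)=t\Delta(\theta)$ by \eqref{eq:moment}. So the asserted limits exist and are positive along the integers.

\smallskip\noindent\underline{Real times.}
The process $W(t)$ is a nonnegative martingale, so it converges. For $q\ge\theta_*$, write $t=k+r$ with $k=\lfloor t\rfloor$. Then
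\[
 Z(t)-Z(k)=\sum_ie^{-V_i(k)}\bigl[V_i(k)\bigl(W^{(i)}(r)-1\bigr)+Z^{(i)}(r)\bigr].
\]
Given $X(k)$, the pairs $(W^{(i)}(r)-1,Z^{(i)}(r))$ are independent and centered, and they are bounded by \eqref{eq:mass}. On $\{W(k)\le1\}$, the conditional variance is at most $C\sum_i(1+V_i(k)^2)e^{-2V_i(k)}\le CW(k)$. As $W(k)\to0$, we get $Z(t)\to Z$ in probability.

\smallskip\noindent\underline{The nonlattice property.}
For real $\xi\ne0$, \eqref{eq:moment} gives
\[
 \bigl|\E_0[e^{\mathrm i\xi S_1}]\bigr|=\exp\Bigl\{-\int\sum_{i:s_i>0}s_i^{\theta}\bigl(1-\cos(\xi\theta\log s_i)\bigr)\nu(\mathrm d\mathbf s)\Bigr\}.
\]
This is less than one by \eqref{eq:nl} with $d=2\pi/(\theta|\xi|)$. \qed

\end{document}
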